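\documentclass[12pt,draftclsnofoot,onecolumn,journal,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Hierarchical Polar Coding for Fading Channels:\\Short Proofs for Binary and Exponential Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work gives short proofs of the coding theorems of Si, Koyluoglu, and Vishwanath for block fading channels whose state is known only to the receiver. For fading binary symmetric channels, their hierarchical polar code is analyzed one index at a time. Its rate is then obtained by exchanging two sums, and neither channel degradation nor an ordering of the states is needed.

For fading additive exponential noise channels, the entropy of each expansion level is written as a difference $g(t)-g(2t)$, so that the sum over levels telescopes. This proves their main result, that expansion coding approaches capacity at high SNR, for the same scheme and under the same hypotheses. The gap to capacity improves from $5\epsilon$ to $3\epsilon$ nats. The only coding result assumed is the polar coding theorem for a channel without fading.
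\end{abstract}

\section{Introduction}

Polar codes achieve the symmetric capacity of a binary-input memoryless channel with $O(n\log n)$ operations at length $n$ \cite{Arikan}, and their error probability is $O(2^{-n^\beta})$ for every $\beta<1/2$ \cite{AT}. The same holds for every input alphabet of prime size \cite{STA}. The information set of a polar code depends on the channel, which is an obstacle when the channel fades and the transmitter has no channel state information (CSI).

Discrete codes can be carried over to the additive exponential noise (AEN) channel by expansion coding \cite{KASV}, in which each binary digit of the input is coded separately. Si, Koyluoglu, and Vishwanath \cite{SKV} combined this method with a hierarchical polar code, which codes both within and across fading blocks. They showed that the hierarchical code achieves the capacity of the fading binary symmetric channel (BSC) \cite[Theorem~2]{SKV}. Building on this, their main result for the fading AEN channel bounds the gap to capacity by $5\epsilon$ nats when every SNR is at least $1/\epsilon$ and enough digits are used \cite[Theorems~7 and~8]{SKV}. Its proof imports two tail estimates for digit entropies from \cite{KASV}, shifts the signal digits against the noise digits, and sums the remaining tails. The later treatment of the static channel in \cite{SKAV} takes the same route.

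Other polar schemes for fading channels have appeared since. Liu and Ling \cite{LL} regard the state as part of the output of a memoryless channel, and Zheng, Tao, Chen, and Ling \cite{ZTCL} apply such a code across fading blocks. If one asks only for \emph{some} capacity-achieving polar code for the fading BSC, theirs is the shortest argument we know, and we do not improve on it. It concerns a different code, however, and it does not address the gap of expansion coding.

In this work, we prove both results of \cite{SKV} for the schemes proposed there. The main simplification is in the exponential case. Doubling the step of a quantizer removes exactly one independent binary digit from an exponential variable. The total entropy of consecutive digits is therefore a difference of two values of one explicit function, and the estimates for individual levels, the shift, and the tail sums all disappear. The independence itself is classical \cite{Marsaglia}, and the same splitting of a geometric variable underlies Golomb codes \cite{GVV}. Our contribution is to use it to evaluate the rate.

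For the hierarchical code, we run the decoders of all blocks in step with one another. This schedule is borrowed from the universal polar codes of Hassani and Urbanke \cite{HU}. Here it replaces the degradation lemma, the classification of indices, and the recursion over states by one induction. That induction also covers the nonbinary channels created by input shaping, which the exponential case requires.

Section~II states the polar coding theorem. Sections~III and~IV treat the fading BSC and the fading AEN channel, and Section~V concludes. Entropies and rates are in nats, and $H(p)$ is the entropy of a Bernoulli$(p)$ variable.

\section{Preliminaries on Polar Codes}

Let $m$ be a prime, and let $W$ be a discrete memoryless channel with input alphabet $\F_m$. Write $I(W)$ for its mutual information under a uniform input. For $n=2^k$, let $G_n$ be the $k$th Kronecker power of $\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$, with rows in bit-reversed order. This matrix is invertible over $\F_m$.

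Draw $u$ uniformly from $\F_m^n$, and let $y$ be the output of $n$ uses of $W$ with input $uG_n$. The successive cancellation (SC) decision at index $i$ is the most likely value of $u_i$, given $y$ and values supplied for $u_{1:i-1}$. We say that index $i$ \emph{fails} if, given $y$ and the true $u_{1:i-1}$, some wrong value of $u_i$ is at least as likely as the right one.

Fix $\delta>0$. The information set $\cA_n(W)$ consists of the
\[
\max\big\{0,\lceil n(I(W)/\ln m-\delta)\rceil\big\}
\]
indices whose channels $u_i\mapsto(y,u_{1:i-1})$ have the smallest Bhattacharyya parameters. If $W$ is noiseless, no index ever fails, and we take all $n$ indices instead.

\begin{theorem}[{\cite{Arikan,AT}, \cite[Theorem~1 and Proposition~1]{STA}}]\label{thm:polar}
For fixed $W$, $\delta>0$, and $0<\beta<1/2$, the probability that some index in $\cA_n(W)$ fails is $O(2^{-n^\beta})$. Multiplication by $G_n$ takes $O(n\log n)$ operations. So does the sequence of SC decisions at $i=1,\ldots,n$, whatever values are supplied along the way.
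\end{theorem}

\section{Hierarchical Coding for Fading Binary Symmetric Channel}

\subsection{System Model}

A codeword is a $B\times N$ array $X$, where $B$ and $N$ are powers of two. Row $b$ is sent through $N$ independent uses of a channel $W_{s_b}$. The states $s_1,\ldots,s_B\in\{1,\ldots,S\}$ are i.i.d., with $\Pr\{s_b=s\}=q_s$. They are independent of $X$ and known to the receiver.

We allow any discrete memoryless channels $W_1,\ldots,W_S$ with input alphabet $\F_m$, since the proof is the same, and put
\[
C\triangleq\sum_{s=1}^S q_sI(W_s).
\]
The fading BSC is the case $m=2$ and $W_s=\mathrm{BSC}(p_s)$. There $C=\sum_s q_s[\ln2-H(p_s)]$ is the ergodic capacity.

\subsection{Intuition}

Let $\cA_s\triangleq\cA_N(W_s)$. A block in state $s$ can decide index $i$ by itself if $i\in\cA_s$, and otherwise it can declare an erasure. Across the blocks, index $i$ therefore sees an erasure channel $\tilde W_i$ with erasure probability
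\[
e_i\triangleq\sum_{s:\,i\notin\cA_s}q_s ,
\]
and $I(\tilde W_i)=(1-e_i)\ln m$. Following \cite{SKV}, we protect this index with a polar code for $\tilde W_i$, whose information set is $\tilde\cA_i\triangleq\cA_B(\tilde W_i)$.

\subsection{Encoder}

Form a $B\times N$ array $V$ whose column $i$ holds message symbols in the positions $\tilde\cA_i$. All other entries are frozen, that is, known to the receiver. Encode the columns and then the rows:
\[
U=G_B^{\mathsf T}V,\qquad X=UG_N .
\]

\subsection{Decoder}

The receiver recovers the columns of $U$ in the order $i=1,\ldots,N$, using two steps for each.
\begin{enumerate}
\item Every row $b$ with $i\in\cA_{s_b}$ makes its SC decision at index $i$ for the channel $W_{s_b}$, using the columns already recovered. Every other row reports an erasure.
\item The resulting column is SC decoded as an output of $\tilde W_i$. This gives column $i$ of $V$, and re-encoding gives column $i$ of $U$.
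\end{enumerate}

\subsection{Performance}

\begin{theorem}[{cf.\ \cite[Theorem~2]{SKV}}]\label{thm:hier}
Let $R<C$ and $0<\beta<1/2$. For a sufficiently small fixed $\delta$, the scheme has rate at least $R$, encoding and decoding complexity $O(NB\log(NB))$, and error probability
\begin{equation}\label{eq:error}
O(B2^{-N^\beta})+O(N2^{-B^\beta}),
\end{equation}
averaged over uniform message and frozen symbols. For the fading BSC, \eqref{eq:error} holds for every message and all frozen values, including zero.
\end{theorem}

\begin{proof}
Exchanging the sums over $i$ and $s$, we find that the rate is
\[
\frac{\ln m}{NB}\sum_{i}|\tilde\cA_i|
\ge\frac{\ln m}{N}\sum_i(1-e_i-\delta)
=\Big(\sum_s q_s\frac{|\cA_s|}{N}-\delta\Big)\ln m
\ge C-2\delta\ln m .
\]
The complexity is $B\cdot O(N\log N)+N\cdot O(B\log B)$.

Let $V$ be uniform, so that $U$ is uniform too. Call row $b$ \emph{bad} if some index of $\cA_{s_b}$ fails in it. Next, take the true column $i$ of $U$ and erase the entries with $i\notin\cA_{s_b}$. Since the states are i.i.d., the result is the output of $B$ independent uses of $\tilde W_i$. Call column $i$ \emph{bad} if some index of $\tilde\cA_i$ fails for this output.

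By Theorem~\ref{thm:polar} and the union bound, the probability that some row or column is bad is at most \eqref{eq:error}. The constants are uniform because every $e_i$ is one of the at most $2^S$ subset sums of $q_1,\ldots,q_S$. If nothing is bad and the columns before $i$ have been recovered correctly, then Step~1 makes no wrong decision, and hence Step~2 recovers column $i$. By induction, the message is decoded correctly.

Finally, on a BSC or an erasure channel, the likelihood of a candidate $u'$ when $u$ was encoded depends only on $u'-u$ and on the pattern of errors or erasures. Hence failure of an index depends only on that pattern. For the fading BSC, the bad events thus have the same probability for every $V$.
\end{proof}

\begin{remark}
This covers the code and the decoder of \cite{SKV}, where $\cA_1\subseteq\cdots\subseteq\cA_S$. In that case the columns of $U$ in $\cA_1$ are unconstrained, those in $\mathcal M_s=\cA_{s+1}\setminus\cA_s$ are polar codewords for erasure probability $q_1+\cdots+q_s$, and the rest are zero. This is exactly their code. Their decoder treats the rows in state $S$, then the columns in $\mathcal M_{S-1}$, then the rows in state $S-1$, and so on. It makes the same SC decisions in another order, so it too succeeds whenever no row or column is bad.
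\end{remark}

\section{Hierarchical Coding for Fading Additive Exponential Noise Channel}

\subsection{System Model}

The states are as before, and the channel is now $Y_{b,i}=X_{b,i}+Z_{b,i}$ over the reals. Given the states, the noise variables are independent, and $Z_{b,i}$ is exponential with mean $E_{Z_{s_b}}$. The inputs are nonnegative. We impose the mean constraint in its strictest form: $\frac1N\sum_iX_{b,i}\le E_X$ in every block of every codeword, where $E_X>0$. The target rate is
\[
\bar C\triangleq\sum_{s=1}^Sq_s\ln\Big(1+\frac{E_X}{E_{Z_s}}\Big).
\]
No higher rate is achievable. Indeed, $X$ is independent of the states, and the exponential law maximizes differential entropy among nonnegative variables of a given mean \cite{CT}. Together with concavity, this gives
\[
I(X;Y\mid s_{1:B})\le\sum_{b,i}\sum_sq_s\ln\Big(1+\frac{\mathbb E X_{b,i}}{E_{Z_s}}\Big)\le NB\bar C ,
\]
and Fano's inequality applies.

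\subsection{Quantization of Exponential Distribution}

Let $A$ be exponential with mean $1$. For $t>0$, let $g(t)$ be the entropy of $\lfloor A/t\rfloor$, and put $a(t)\triangleq1/(1+e^t)$.

\begin{lemma}\label{lem:g}
The integer $\lfloor A/t\rfloor$ is odd with probability $a(t)$, and
\begin{gather}
H(a(t))=g(t)-g(2t),\label{eq:telescope}\\
1+\ln(1/t)\le g(t)\le\min\{1,1/t\}+\ln(1+1/t).\label{eq:bounds}
\end{gather}
\end{lemma}

\begin{proof}
Let $J=\lfloor A/t\rfloor$. For integers $k\ge0$ and $r\in\{0,1\}$,
\[
\Pr\{J=2k+r\}=(1-e^{-t})e^{-t(2k+r)}=(1-e^{-2t})e^{-2tk}\cdot\frac{e^{-tr}}{1+e^{-t}} .
\]
Thus the parity of $J$ is Bernoulli$(a(t))$ and is independent of $\lfloor J/2\rfloor=\lfloor A/(2t)\rfloor$. Adding their entropies gives \eqref{eq:telescope}.

The geometric variable $J$ has mean $\mu=1/(e^t-1)$ and entropy $g(t)=t\mu+\ln(1+\mu)$. The upper bound follows from $e^t-1\ge t+t^2/2+t^3/6\ge\max\{t,t^2\}$. For the lower bound, the differential entropy of $A/t$ is $1+\ln(1/t)=g(t)+h(A/t\mid J)$. The last term is at most zero, because $J$ confines $A/t$ to a unit interval.
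\end{proof}

Digit $l$ of a real number $z\ge0$ is $\lfloor z/2^l\rfloor\bmod2$. By the lemma, digit $l$ of an exponential variable with mean $E$ is Bernoulli$(a(2^l/E))$. For the noise in state $s$, we write $\tilde p_{l,s}\triangleq a(2^l/E_{Z_s})$.

\subsection{Expansion Coding}

We code on the levels $l=-L_1,\ldots,L_2$, and let $L\triangleq L_1+L_2+1$. As in \cite{KASV,SKV}, the input digits are biased by Gallager's mapping \cite[p.~208]{Gallager}, and carries are removed by decoding from the lowest level upward. Write $p\otimes p'\triangleq p(1-p')+p'(1-p)$.

\begin{theorem}[{cf.\ \cite[Theorem~7]{SKV}}]\label{thm:exp}
Let $p_l\in[0,1/2]$ satisfy $\sum_l2^lp_l\le E_X$. Expansion coding with a hierarchical polar code on each level achieves every rate below
\begin{equation}\label{eq:R}
R\triangleq\sum_{s=1}^Sq_s\sum_{l=-L_1}^{L_2}\big[H(p_l\otimes\tilde p_{l,s})-H(\tilde p_{l,s})\big],
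\end{equation}
with average error probability \eqref{eq:error} and complexity $O(LNB\log(NB))$. The implied constants may depend on the channel, the levels, and the target rate, but not on $N$ or $B$.
\end{theorem}

\begin{proof}
For a prime $m$, let $f_l:\F_m\to\{0,1\}$ equal $1$ at exactly $\lfloor(m-1)p_l\rfloor$ points. Let $W_{l,s}$ be the map $f_l$ followed by $\mathrm{BSC}(\tilde p_{l,s})$. By continuity, $\sum_{l,s}q_sI(W_{l,s})\to R$ as $m\to\infty$, so we can fix $m$ for which this sum exceeds the target rate. On level $l$, use the code of Theorem~\ref{thm:hier} for $W_{l,1},\ldots,W_{l,S}$, with $\delta$ small enough that the total rate still exceeds the target. Take all message and frozen symbols independent and uniform. From the codewords $X^{(l)}$, form the input $X=\sum_l2^lf_l(X^{(l)})$ entrywise.

Subtracting the true levels below $l$ from $Y$ leaves $Z+2^lf_l(X^{(l)})$ plus multiples of $2^{l+1}$. Digit $l$ of this array is $f_l(X^{(l)})$ plus digit $l$ of $Z$, modulo $2$. This is the output of the fading channel for which level $l$ was coded. Hence the probability that $l$ is the first level decoded wrongly is at most \eqref{eq:error}.

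The entries of $X$ are i.i.d.\ and bounded, with mean at most $(1-1/m)E_X$. By Hoeffding's inequality, some block violates the mean constraint with probability at most $Be^{-cN}$, for a constant $c>0$. In that case we send zeros and count an error. The total error probability is still of the form \eqref{eq:error}, and some fixed choice of frozen symbols does at least as well as the average.
\end{proof}

We can now prove the main result. The three conditions below are those of \cite[Theorem~8]{SKV}, written without logarithms.

\begin{theorem}\label{thm:main}
Let $0<\epsilon<1$, and suppose that for every state $s$,
\[
2^{-L_1}\le\epsilon E_{Z_s},\qquad E_{Z_s}\le\epsilon E_X,\qquad E_X\le\epsilon2^{L_2}.
\]
Then the choice $p_l=1/(1+e^{2^l/E_X})$ is admissible in Theorem~\ref{thm:exp}, and the rate \eqref{eq:R} satisfies
\[
R\ge\bar C-3\epsilon .
\]
That is, the gap to capacity is at most $3\epsilon\log_2e$ bits.
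\end{theorem}

\begin{proof}
The number $p_l=a(2^l/E_X)\le1/2$ is the mean of digit $l$ of $E_XA$, so $\sum_l2^lp_l\le\mathbb E[E_XA]=E_X$. Put $\Delta=2^{-L_1}$ and $T=2^{L_2+1}$. For each state $s$,
\begin{align*}
\sum_l\big[H(p_l\otimes\tilde p_{l,s})-H(\tilde p_{l,s})\big]
&\overset{(a)}{\ge}\sum_lH(p_l)-\sum_lH(\tilde p_{l,s})\\
&\overset{(b)}{=}g\Big(\frac{\Delta}{E_X}\Big)-g\Big(\frac{\Delta}{E_{Z_s}}\Big)-g\Big(\frac{T}{E_X}\Big)+g\Big(\frac{T}{E_{Z_s}}\Big)\\
&\overset{(c)}{\ge}\ln\frac{E_X}{\Delta}-\ln\Big(1+\frac{E_{Z_s}}{\Delta}\Big)-\frac{2E_X}{T}\\
&=\ln\Big(1+\frac{E_X}{E_{Z_s}}\Big)-\ln\Big(1+\frac{\Delta}{E_{Z_s}}\Big)-\ln\Big(1+\frac{E_{Z_s}}{E_X}\Big)-\frac{E_X}{2^{L_2}},
\end{align*}
where
\begin{itemize}
\item[$(a)$] holds, as in \cite{SKV}, because $p_l\le p_l\otimes\tilde p_{l,s}\le1/2$;
\item[$(b)$] holds because both sums telescope by \eqref{eq:telescope};
\item[$(c)$] applies \eqref{eq:bounds} to the first two terms, its consequence $g(t)\le2/t$ to the third, and $g\ge0$ to the fourth.
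\end{itemize}
The three hypotheses bound the three subtracted terms in the last line by $\epsilon$ each. Averaging over $s$ completes the proof.
\end{proof}

\begin{remark}
The proof in \cite{SKV} cancels signal entropies against noise entropies after shifting the level index by $\log_2(E_X/E_{Z_s})$. As written, that cancellation needs the shift to be an integer, so that every SNR is a power of two. In step $(b)$ the two sums are evaluated separately, and no such restriction arises.
\end{remark}

\section{Conclusion}

The coding theorems of \cite{SKV} follow from ordinary polar coding and two identities. The first, $\sum_i(1-e_i)=\sum_sq_s|\cA_s|$, gives the rate of the hierarchical code without any relation among the fading states. The second, $H(a(t))=g(t)-g(2t)$, reduces the rate bound for expansion coding to four boundary terms. The resulting gap consists of one $\epsilon$ for the omitted low levels, one for the finite SNR, and one for the omitted high levels.

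The scheme itself is unchanged, and so are its limitations. The error bound vanishes only when both the block length and the number of blocks grow, for instance with $N=B$. The alphabet used for shaping also grows as the target rate approaches \eqref{eq:R}.

\end{document}
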